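\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Rn{\mathbb{R}^n}
\def\LC{{\mathrm{LC}}_n}
\def\sphere{S^{n-1}}
\def\Rma{\mathfrak{R}_{\alpha}}
\def\Ia{\mathcal{I}_{\alpha}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\begin{document}

\title{Existence and uniqueness for the Riesz $\alpha$-energy\\ Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\alpha>0$ we give necessary and sufficient conditions for a pair of measures, one on $\Rn$ and one on $\sphere$, to be the Riesz $\alpha$-energy measures of a log-concave function. This answers a problem of Fang, Ye and Zhang, who treated even measures on $\Rn$. We also remove the growth condition from their variational formula. The solution is unique up to translation for $0<\alpha\le n+2+\eta$, where $\eta>0$ is an absolute constant, and for all $\alpha$ if $n=1$. Uniqueness fails if $n\ge2$ and $\alpha\ge n+3$. The uniqueness comes from a Pr\'ekopa--Leindler inequality for the Riesz $\alpha$-energy, which also shows that the Brunn--Minkowski inequality for chord integrals holds past $q=n+3$ by a margin independent of the dimension.
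\end{abstract}

\section{Introduction}

Let $\LC$ be the class of upper semi-continuous log-concave functions $f=e^{-\varphi}$ on $\Rn$ with $0<J(f)=\int_{\Rn}f\,dx<\infty$. We write $K_f$ for the closure of $\{f>0\}$, and $\nu_{K_f}$ and $h_{K_f}$ for its Gauss map and support function. The role of Minkowski addition in $\LC$ is played by the Asplund sum
\[
s\bullet f\oplus t\bullet g=e^{-(s\varphi^*+t\psi^*)^*},\qquad f=e^{-\varphi},\quad g=e^{-\psi},\quad s,t>0,
\]
where $*$ is the Legendre transform. Colesanti and Fragal\`a \cite{CF} computed the first variation of $J$ along this sum under regularity assumptions, which were removed by Rotem \cite{Rot}. The variation involves a measure on $\Rn$ and a measure on $\sphere$. The corresponding Minkowski problem was solved by Cordero-Erausquin and Klartag \cite{CK} when the second measure vanishes, and by Falah and Rotem \cite{FR} in general.

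Fang, Ye and Zhang \cite{FYZ} began a parallel theory for the Riesz $\alpha$-potential and the Riesz $\alpha$-energy,
\[
I_\alpha(f,x)=\int_{\Rn}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,\qquad \Ia(f)=\int_{\Rn}I_\alpha(f,x)f(x)\,dx,\qquad\alpha>0 .
\]
For a convex body $K$, the energy $\Ia(\one_K)$ is a multiple of the chord integral of order $q=\alpha+1$, whose Minkowski problem is due to Lutwak, Xi, Yang and Zhang \cite{LXYZ}. Following \cite{FYZ}, put
\[
\delta\Ia(f,g)=\frac12\lim_{t\to0^+}\frac{\Ia(f\oplus t\bullet g)-\Ia(f)}{t}.
\]
Let $\Rma(f,\cdot)$ be the push-forward of $I_\alpha(f,x)f(x)\,dx$ under $\nabla\varphi$, and let $\Rma^s(f,\cdot)$ be the push-forward of $I_\alpha(f,x)f(x)\,d\mathcal H^{n-1}|_{\partial K_f}$ under $\nu_{K_f}$. In \cite[Theorem 1.4]{FYZ}, formula \eqref{var} below is proved under the condition
\[
-\infty<\inf\psi^*\le\psi^*\le\beta_1\varphi^*+\beta_2\quad\text{for some }\beta_1>0,\ \beta_2\in\R .
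\]
Our first result is that no condition is needed.

\begin{theorem}\label{T-var}
Let $\alpha>0$ and $f=e^{-\varphi},\,g=e^{-\psi}\in\LC$. Then $\delta\Ia(f,g)$ exists in $(-\infty,+\infty]$, and
\begin{equation}\label{var}
\delta\Ia(f,g)=\int_{\Rn}\psi^*(y)\,d\Rma(f,y)+\int_{\sphere}h_{K_g}(u)\,d\Rma^s(f,u).
\end{equation}
\end{theorem}

The central question of \cite{FYZ} is the following.

\begin{problem}[{\cite[Problem 1.6]{FYZ}}]\label{P}
Given $\alpha>0$, which finite Borel measures on $\Rn$ are of the form $\Rma(f,\cdot)$ with $f\in\LC$?
\end{problem}

It is shown in \cite[Theorem 1.7]{FYZ} that a nonzero \emph{even} measure is of this form if it has a finite first moment and is not concentrated on a proper subspace. Our main theorem needs no symmetry, prescribes both measures at once, and gives conditions that are also necessary.

\begin{theorem}\label{T-ex}
Let $\alpha>0$, and let $\mu$ and $\mu^s$ be finite Borel measures on $\Rn$ and $\sphere$. There is $f\in\LC$ with
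\begin{equation}\label{MP}
\Rma(f,\cdot)=\mu\quad\text{and}\quad\Rma^s(f,\cdot)=\mu^s
\end{equation}
if and only if the following conditions hold:
\begin{itemize}
\item[\rm(a)] $\mu\ne0$ and $\int_{\Rn}|y|\,d\mu(y)<\infty$;
\item[\rm(b)] $\int_{\Rn}y\,d\mu(y)+\int_{\sphere}u\,d\mu^s(u)=o$;
\item[\rm(c)] there is no hyperplane through the origin on which both $\mu$ and $\mu^s$ are concentrated.
\end{itemize}
\end{theorem}

Since $\mathcal I_n(f)=J(f)^2$, the case $\alpha=n$ is the existence theorem of \cite{FR}. Theorem \ref{T-ex} settles Problem \ref{P}.

\begin{corollary}\label{C-ex}
Let $\alpha>0$. A finite Borel measure $\mu$ on $\Rn$ equals $\Rma(f,\cdot)$ for some $f\in\LC$ if and only if it is nonzero and has a finite first moment. One can take $f$ to vanish $\mathcal H^{n-1}$-almost everywhere on $\partial K_f$ if and only if, in addition, $\mu$ has its barycenter at the origin and is not concentrated on a hyperplane.
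\end{corollary}

Uniqueness is not discussed in \cite{FYZ}. For convex bodies it was studied very recently. Li, Wan and Zhang \cite{LWZ} proved the Brunn--Minkowski inequality for $\Ia(\one_K)$ when $\alpha\in(0,n+1]\cup\{n+2\}$, and disproved it for $n\ge2$ and $\alpha>n+\beta_*$, where $\beta_*\approx2.88147$. Liu, Lu and Sun \cite{LLS} proved it for $\alpha\le n+2+\eta_n$, with $\eta_n>0$ depending on the dimension. We prove a functional inequality in which the margin does not depend on $n$.

\begin{theorem}\label{T-PL}
There is an absolute constant $\eta>0$ with the following property. Suppose that
\begin{equation}\label{range}
0<\alpha\le n+2+\eta,\qquad\text{or}\qquad n=1\ \text{and}\ \alpha>0 .
\end{equation}
Then for all $f_0,f_1\in\LC$ and $0<t<1$,
\begin{equation}\label{PL}
\Ia\big((1-t)\bullet f_0\oplus t\bullet f_1\big)\ge\Ia(f_0)^{1-t}\,\Ia(f_1)^t .
\end{equation}
Equality holds if and only if $f_1=cf_0(\cdot-x_0)$ for some $c>0$ and $x_0\in\Rn$.
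\end{theorem}

Applied to indicator functions of bodies of equal energy, and combined with homogeneity, this shows that $\eta_n$ in \cite{LLS} can be chosen independent of $n$.

\begin{theorem}\label{T-un}
Under \eqref{range}, the solution of \eqref{MP} is unique up to translation. If $n\ge2$ and $\alpha>n+\beta_*$, in particular if $n\geq 2$ and $\alpha\ge n+3$, then some pair $(\mu,\mu^s)$ has two solutions that are not translates of each other.
\end{theorem}

So for $n\ge2$ and integer $\alpha$, uniqueness holds for all data exactly when $\alpha\le n+2$. We do not compute $\eta$, and we do not decide uniqueness for $n+2+\eta<\alpha\le n+\beta_*$.

Several ideas are taken from earlier work. Treating variations of a log-concave function as Wulff shapes in $\R^{n+1}$ is due to Ulivelli \cite{Uli}, and test functions with limits at infinity are used for the two-measure problem in \cite{FR}. For $\alpha\le n$ we deduce \eqref{PL} from a theorem of Sadovsky and Zhang \cite{SZ} through level sets of the covariogram, as is done for bodies in \cite{LWZ}. With a recent inequality of Hu \cite{Hu} that argument would reach $\alpha=n+2$. It cannot go further, because the inequality it needs is then false \cite{LWZ2}. For $\alpha>n$ we work instead with one-dimensional marginals. Averaging directional inequalities at equal volume appears in \cite{LWZ}, and our choice of basis at $\alpha=n+2$ goes back to Hadwiger \cite{Had}.

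Section \ref{S2} fixes notation, and Section \ref{S3} contains an estimate for Riesz potentials. Theorem \ref{T-var} is proved in Section \ref{S4}, and Theorem \ref{T-ex} and Corollary \ref{C-ex} in Section \ref{S5}. Sections \ref{S6} and \ref{S7} prove Theorems \ref{T-PL} and \ref{T-un}.

\section{Preliminaries and notations}\label{S2}

We refer to \cite{Roc} for convex analysis. Throughout, $p=\alpha-n>-n$. Every $f\in\LC$ satisfies $f(x)\le Ae^{-b|x|}$ for some $A,b>0$. The energy is monotone and translation invariant, and
\[
\Ia(cf)=c^2\Ia(f),\qquad\Ia(f(\cdot/c))=c^{n+\alpha}\Ia(f),\qquad\Rma(f,\Rn)=\Ia(f).
\]

We use the Pr\'ekopa--Leindler inequality and Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}. For $f_0,f_1\in\LC$ and $0<t<1$, the function $f_t=(1-t)\bullet f_0\oplus t\bullet f_1$ is given by
\[
f_t(x)=\sup\{f_0(x_0)^{1-t}f_1(x_1)^t:\ (1-t)x_0+tx_1=x\}.
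\]
By Dubuc's theorem \cite{Dub}, equality in $J(f_t)\ge J(f_0)^{1-t}J(f_1)^t$ holds only if $f_1$ is a multiple of a translate of $f_0$.

Let $E_f=\{(x,s)\in\R^{n+1}:s\ge\varphi(x)\}$ be the epigraph of $\varphi=-\log f$. It is closed and convex with nonempty interior, and
\[
\int_{\Rn}fw\,dx=\int_{E_f}w(x)e^{-s}\,dx\,ds .
\]
The epigraph belonging to $f\oplus t\bullet g$ is the closure of $E_f+tE_g$. All outer normals of $E_f$ lie in the closed hemisphere
\[
\Sigma=\{\omega=(\omega',\omega_{n+1})\in S^n:\omega_{n+1}\le0\}.
\]
Functions on $\Sigma$ are always extended $1$-homogeneously. The support function of $E_f$ satisfies $h_{E_f}(y,-1)=\varphi^*(y)$ and $h_{E_f}(u,0)=h_{K_f}(u)$.

The formula
\begin{equation}\label{dict}
\int_\Sigma Z\,d\Lambda=\int_{\Rn}Z(y,-1)\,d\mu(y)+\int_{\sphere}Z(u,0)\,d\mu^s(u)
\end{equation}
is a bijection between finite measures $\Lambda$ on $\Sigma$ and pairs of finite measures $(\mu,\mu^s)$ with $\int|y|\,d\mu<\infty$.

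A \emph{weight} is a continuous function $w\ge0$ on $\Rn$ of at most polynomial growth. Let $\Lambda_w(f)$ be the push-forward of $w(x)e^{-s}d\mathcal H^n|_{\partial E_f}$ under the Gauss map of $E_f$. The boundary $\partial E_f$ consists of the graph of $\varphi$ over $\operatorname{int}K_f$ and the vertical part $\{x\in\partial K_f,\ s\ge\varphi(x)\}$. Hence, for Borel $Z\ge0$,
\begin{equation}\label{split}
\int_\Sigma Z\,d\Lambda_w(f)=\int_{K_f}Z(\nabla\varphi,-1)\,wf\,dx+\int_{\partial K_f}Z(\nu_{K_f},0)\,wf\,d\mathcal H^{n-1}.
\end{equation}
We will see that $I_\alpha(f,\cdot)$ is a weight. For this weight we write $\Lambda_\alpha(f)$. By \eqref{split}, it corresponds under \eqref{dict} to the pair $(\Rma(f,\cdot),\Rma^s(f,\cdot))$.

\section{An estimate for the Riesz \texorpdfstring{$\alpha$}{alpha}-potential}\label{S3}

\begin{lemma}\label{L-pot}
Let $f\in\LC$ and $P=I_\alpha(f,\cdot)$. Then $P$ is continuous and lies between two positive multiples of $(1+|x|)^p$. Moreover, given $A,b>0$, there are $C,\gamma>0$ such that every measurable $g$ with $|g|\le Ae^{-b|x|}$ satisfies
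\begin{equation}\label{expand}
\Big|\Ia(g)-\Ia(f)-2\int(g-f)P\Big|\le C\|g-f\|_1^\gamma\int|g-f|P .
\end{equation}
\end{lemma}

\begin{proof}
For $r>-n$ we have $\int e^{-b|y|}|x-y|^r\,dy\le C(1+|x|)^r$. If $r\ge0$, use $|x-y|\le(1+|x|)(1+|y|)$. If $r<0$, split the integral at $|x-y|=(1+|x|)/2$ and note that $|y|\ge(|x|-1)/2$ on the inner part.

Choose $q>1$ with $pq>-n$, and let $\gamma=1-1/q$. If $|h|\le Ae^{-b|x|}$, H\"older's inequality gives
\begin{equation}\label{holder}
I_\alpha(|h|,x)\le\|h\|_1^\gamma\Big(\int|h(y)|\,|x-y|^{pq}dy\Big)^{1/q}\le C\|h\|_1^\gamma(1+|x|)^p .
\end{equation}
Taking $h=f$ gives the upper bound for $P$, and taking $h=f(\cdot+z)-f$ with $z\to o$ gives continuity. The lower bound holds because $f$ is bounded below on some ball. The left side of \eqref{expand} equals $|\Ia(g-f)|$, so \eqref{expand} follows from \eqref{holder} with $h=g-f$.
\end{proof}

By \eqref{holder}, $\Ia$ is uniformly continuous in the $L^1$ norm on each set $\{|g|\le Ae^{-b|x|}\}$.

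\section{The variational formula for the Riesz \texorpdfstring{$\alpha$}{alpha}-energy}\label{S4}

\subsection{Wulff perturbations}

For $f\in\LC$, $E=E_f$ and $Z\in C(\Sigma)$, put
\[
E_t=\{X\in\R^{n+1}:\langle X,\omega\rangle\le h_E(\omega)+tZ(\omega)\ \text{for all }\omega\in\Sigma\}.
\]
The next proof adapts the computation with radial functions in \cite{HLYZ}.

\begin{lemma}\label{L-wulff}
For small $|t|$ we have $E_t=E_{f_t}$ for some $f_t\in\LC$. For every weight $w$, the measure $\Lambda_w(f)$ is finite, $h_E$ is integrable with respect to it, and
\begin{equation}\label{wulff}
\frac{d}{dt}\Big|_{t=0}\int f_tw=\int_\Sigma Z\,d\Lambda_w(f),\qquad\frac{d}{dt}\Big|_{t=0}\Ia(f_t)=2\int_\Sigma Z\,d\Lambda_\alpha(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $W(x,s)=w(x)e^{-s}$, and move the origin of $\R^{n+1}$ to an interior point of $E$. Then $h_E\ge r_0>0$, so $|Z|\le Mh_E$ for some $M$, and
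\[
(1-M|t|)E\subset E_t\subset(1+M|t|)E .
\]
Let $M|t|\le1/2$. The set $E_t$ is closed, convex and invariant under upward translations. On $2E$ we have $s\ge b|x|-C$. Thus $E_t=E_{f_t}$ with $f_t\in\LC$, the $f_t$ have a common exponential bound, and $W(X)\le Ce^{-b'|X|}$ on $2E$ for some $b'>0$.

Let $\rho_t$ be the radial function of $E_t$, and let $\rho=\rho_0$. Both are finite on the same set $\Omega\subset S^n$, and
\begin{equation}\label{polar}
\int(f_t-f)w=\int_\Omega\int_{\rho(v)}^{\rho_t(v)}W(rv)r^n\,dr\,dv .
\end{equation}
The inner integral is at most $C|t|\rho(v)^{n+1}e^{-b'\rho(v)/2}\le C'|t|$ in absolute value. In particular, $\int|f_t-f|w=O(|t|)$.

For almost every $v\in\Omega$, the set $E$ has a unique unit normal $\omega_0$ at $\rho(v)v$. Since $h_E+tZ$ is lower semi-continuous on the compact set $\Sigma$, there is $\omega_t\in\Sigma$ with $\rho_t(v)\langle v,\omega_t\rangle=h_E(\omega_t)+tZ(\omega_t)$. Any limit point $\omega$ of $\omega_t$ as $t\to0$ satisfies $h_E(\omega)\le\rho(v)\langle v,\omega\rangle$, and so equals $\omega_0$. Moreover,
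\[
\frac{tZ(\omega_t)}{\langle v,\omega_t\rangle}\le\rho_t(v)-\rho(v)\le\frac{tZ(\omega_0)}{\langle v,\omega_0\rangle}.
\]
Hence $\rho_t(v)$ has derivative $Z(\omega_0)/\langle v,\omega_0\rangle$ at $t=0$.

On $\partial E$ we have $d\mathcal H^n=\rho^n\langle v,\omega_0\rangle^{-1}dv$. Dominated convergence in \eqref{polar} now gives the first formula in \eqref{wulff}. The same change of variables gives
\[
\int h_E\,d\Lambda_w(f)=\int_\Omega\rho^{n+1}W(\rho v)\,dv<\infty .
\]
As $h_E\ge r_0$, the measure $\Lambda_w(f)$ is finite. Moving the origin back changes $h_E$ only by a bounded function. The second formula in \eqref{wulff} follows from the first, with $w=I_\alpha(f,\cdot)$, and from \eqref{expand}.
\end{proof}

For $Z(\omega)=\langle x_0,\omega'\rangle$, the function $f_t$ is a translate of $f$. Therefore
\begin{equation}\label{centre}
\int_\Sigma\omega'\,d\Lambda_\alpha(f)=o .
\end{equation}

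\subsection{General perturbations}

\begin{proof}[Proof of Theorem \ref{T-var}]
Let $f_t=f\oplus t\bullet g$ and $P=I_\alpha(f,\cdot)$. By translation invariance we may assume $o\in\operatorname{int}K_f$.

We may also assume $g(o)=1$. Indeed, for such $g$ the function $f_t$ increases with $t$, and $f\le f_t\le f\oplus g$ for $t\le1$. Replacing $g$ by $e^dg(\cdot-x_0)$ multiplies $\Ia(f_t)$ by $e^{2dt}$. This adds $d\,\Ia(f)$ to the left side of \eqref{var}; if $\Ia(f_t)\not\to\Ia(f)$, that side is $+\infty$ both before and after. By \eqref{centre}, the same amount is added to the right side.

Now $E_g$ contains the origin, so $h_{E_g}\ge0$. For a weight $w$ put
\[
D(w)=\int h_{E_g}\,d\Lambda_w(f)\in[0,\infty].
\]
By \eqref{split}, $D(w)$ is the integral of $w$ against a fixed positive measure. We have to show that $\delta\Ia(f,g)=D(P)$.

\emph{Lower bound.} Let $G_k=\{X\in E_g:|X|\le k\}$. The functions $h_{G_k}$ are continuous and increase to $h_{E_g}$. The Wulff perturbation with $Z=h_{G_k}$ is $E_f+tG_k\subset E_{f_t}$. Lemma \ref{L-wulff} and monotone convergence give
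\begin{equation}\label{low}
\liminf_{t\to0^+}\frac1t\int(f_t-f)w\ge D(w)\quad\text{for every weight }w.
\end{equation}
Since $\Ia(f_t)-\Ia(f)\ge2\int(f_t-f)P$, we are done if $D(P)=\infty$. Assume $D(P)<\infty$.

\emph{Log-concave weights.} Let $w$ be a log-concave weight with $m=\int fw>0$. By Pr\'ekopa's theorem, $t\mapsto\int_{E_f+tG_k}w(x)e^{-s}$ is log-concave on $[0,\infty)$. By Lemma \ref{L-wulff}, its derivative at $0$ is at most $D(w)$. Letting $k\to\infty$ gives
\begin{equation}\label{lcw}
\int f_tw\le m\,e^{tD(w)/m}.
\end{equation}

\emph{Upper bound.} Define
\[
\overline w=1\ \ (p=0),\qquad\overline w=1+\sum_{i=1}^n\big((x_i)_+^p+(-x_i)_+^p\big)\ \ (p>0),\qquad\overline w=\int_0^1e^{-r|x|}r^{-p-1}dr\ \ (p<0).
\]
In each case $\overline w$ is a weight comparable to $(1+|x|)^p$, so $D(\overline w)<\infty$. Also $\overline w=\int w_r\,d\sigma(r)$ for a finite measure $\sigma$ and log-concave weights $w_r$ satisfying
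\[
c\le\int fw_r\le\int(f\oplus g)w_r\le C
\]
with constants $c,C>0$ independent of $r$. For $t\le1$ we get $\int(f_t-f)w_r\le C'tD(w_r)$: use \eqref{lcw} if $tD(w_r)\le\int fw_r$, and the bound $C$ otherwise. So Fatou's lemma applies in $r$, and \eqref{lcw} yields
\[
\limsup_{t\to0^+}\frac1t\int(f_t-f)\overline w\le D(\overline w).
\]
Choose $A$ with $A\overline w\ge P$, and apply \eqref{low} to both $P$ and $A\overline w-P$. It follows that $t^{-1}\int(f_t-f)P\to D(P)$. In particular $f_t\downarrow f$ almost everywhere, so $\|f_t-f\|_1\to0$. Now \eqref{expand} completes the proof.
\end{proof}

\section{The Riesz \texorpdfstring{$\alpha$}{alpha}-energy Minkowski problem}\label{S5}

Let $(\mu,\mu^s)$ satisfy (a)--(c), let $\Lambda$ be given by \eqref{dict}, and put $m=\mu(\Rn)=\int|\omega_{n+1}|\,d\Lambda>0$. Consider on $\LC$ the functional
\begin{equation}\label{func}
\mathcal F(f)=L(f)-\frac m2\log\Ia(f),\qquad L(f)=\int_\Sigma h_{E_f}\,d\Lambda\in(-\infty,+\infty].
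\end{equation}
It is finite at indicator functions of convex bodies. It is invariant under $f\mapsto cf$, and by (b) also under translations.

\begin{proposition}\label{P-min}
The functional $\mathcal F$ attains its minimum on $\LC$. Every minimizer $f$ with $\Ia(f)=m$ solves \eqref{MP}.
\end{proposition}

\begin{proof}
By the invariances it suffices to consider $f$ with $f(o)=\max f=1$ and $L(f)<\infty$. Then $\varphi\ge0$ and $h_{E_f}\ge0$. By (b) and (c),
\[
\kappa=\min_{\theta\in\sphere}\int\langle\theta,\omega'\rangle_+\,d\Lambda=\frac12\min_{\theta\in\sphere}\int|\langle\theta,\omega'\rangle|\,d\Lambda>0 .
\]
If $\varphi(x)<\infty$, then $h_{E_f}(\omega)\ge\langle x,\omega'\rangle_+-\varphi(x)|\omega_{n+1}|$. Integrating gives $m\varphi(x)\ge\kappa|x|-L(f)$. Since $\varphi\ge0$, we obtain
\begin{equation}\label{coerc}
\varphi(x)\ge\frac{\kappa|x|}{m+L(f)}-1 .
\end{equation}
By scaling, $\Ia(f)\le C(m+L(f))^{n+\alpha}$, and hence
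\[
\mathcal F(f)\ge L(f)-\frac{m(n+\alpha)}2\log(m+L(f))-C'.
\]
Along a normalized minimizing sequence $f_k$, the numbers $L(f_k)$ are therefore bounded. By \eqref{coerc}, $f_k\le Ae^{-b|x|}$ uniformly in $k$. Since $L(f_k)\ge0$, the energies $\Ia(f_k)$ are bounded away from zero.

The closed convex sets $E_{f_k}$ contain the origin. By Blaschke's selection theorem, a subsequence converges locally in the Hausdorff sense to a closed convex set $E$, and the indicator functions converge off $\partial E$. The set $E$ is the epigraph of $-\log f$ for an upper semi-continuous log-concave $f\le Ae^{-b|x|}$. By dominated convergence,
\[
\|f_k-f\|_1\le\int|\one_{E_{f_k}}-\one_E|\,e^{-s}\to0 .
\]
So $\Ia(f)=\lim\Ia(f_k)>0$, and $f\in\LC$. Every point of $E$ is a limit of points of $E_{f_k}$, so $h_E\le\liminf h_{E_{f_k}}$. Fatou's lemma gives $L(f)\le\liminf L(f_k)$. Thus $f$ is a minimizer.

Now let $f$ be any minimizer with $\Ia(f)=m$. Take $Z\in C(\Sigma)$, and let $f_t$ be as in Lemma \ref{L-wulff}. Since $h_{E_t}\le h_{E_f}+tZ$, for small $|t|$ we have
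\[
0\le\mathcal F(f_t)-\mathcal F(f)\le t\int Z\,d\Lambda-\frac m2\log\frac{\Ia(f_t)}{\Ia(f)} .
\]
The right side vanishes at $t=0$, so its derivative there is zero. By \eqref{wulff}, $\int Z\,d\Lambda=\int Z\,d\Lambda_\alpha(f)$. Hence $\Lambda=\Lambda_\alpha(f)$, which is \eqref{MP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-ex}]
Sufficiency follows from Proposition \ref{P-min}, since a minimizer can be multiplied by a constant so that $\Ia(f)=m$.

Conversely, let $f\in\LC$. Condition (a) holds because $\Ia(f)>0$ and $\Lambda_\alpha(f)$ is finite. Condition (b) is \eqref{centre}. Suppose that (c) fails for the hyperplane $\theta^\perp$, where $|\theta|=1$. Then $Z(\omega)=|\langle\theta,\omega'\rangle|$ vanishes almost everywhere for $\Lambda_\alpha(f)$. As the potential is positive, the same is true for $\Lambda_w(f)$ with $w\equiv1$. Lemma \ref{L-wulff} gives $\frac d{dt}J(f_t)|_{t=0}=0$. But for $t>0$ we have $f_t(x)=\max_{|r|\le t}f(x+r\theta)$, and therefore
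\[
J(f_t)=J(f)+2t\int_{\theta^\perp}\max_{r\in\R}f(y+r\theta)\,dy .
\]
The last integral is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-ex}]
Necessity in the first assertion is condition (a). For sufficiency, let $z=\int y\,d\mu$. Take for $\mu^s$ the spherical Lebesgue measure plus, if $z\ne o$, a point mass of size $|z|$ at $-z/|z|$. Then (a)--(c) hold. The second assertion is the case $\mu^s=0$ of Theorem \ref{T-ex}.
\end{proof}

\section{A Pr\'ekopa--Leindler inequality for the Riesz \texorpdfstring{$\alpha$}{alpha}-energy}\label{S6}

Fix $f_0,f_1\in\LC$ and let $f_t=(1-t)\bullet f_0\oplus t\bullet f_1$. If $f_1=cf_0(\cdot-x_0)$, then $f_t=c^tf_0(\cdot-tx_0)$, and equality holds in \eqref{PL}. It remains to prove the inequality and the necessity of this condition.

\subsection{The cases \texorpdfstring{$\alpha\le n$ and $n=1$}{alpha at most n and n=1}}

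Let $V(K)=\int_K|z|^p\,dz$. Sadovsky and Zhang \cite{SZ} proved that for $0<\alpha\le n$ the functional $V^{1/\alpha}$ is concave under Minkowski combinations of origin-symmetric convex bodies. For $n=1$ this is trivially true for all $\alpha>0$. In either case $V$ is log-concave on such bodies.

The covariogram $C_t(z)=\int f_t(x)f_t(x+z)\,dx$ is continuous, even, log-concave and integrable. Its maximum is $C_t(o)=J(f_t^2)=:e^{-r_t}$. For $r>r_t$, the set $K_t(r)=\{C_t\ge e^{-r}\}$ is an origin-symmetric convex body, and
\[
\Ia(f_t)=\int C_t(z)|z|^p\,dz=\int_{r_t}^\infty V(K_t(r))\,e^{-r}\,dr .
\]
The Pr\'ekopa--Leindler inequality gives $C_t((1-t)z_0+tz_1)\ge C_0(z_0)^{1-t}C_1(z_1)^t$. Hence $r_t\le\bar r:=(1-t)r_0+tr_1$, and
\[
K_t((1-t)r+tr')\supset(1-t)K_0(r)+tK_1(r')\qquad(r>r_0,\ r'>r_1).
\]
By the log-concavity of $V$ and the Pr\'ekopa--Leindler inequality on the line,
\[
\int_{\bar r}^\infty V(K_t(r))\,e^{-r}\,dr\ge\Ia(f_0)^{1-t}\Ia(f_1)^t .
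\]
This proves \eqref{PL}. Equality forces $r_t=\bar r$, that is, $J(f_t^2)=J(f_0^2)^{1-t}J(f_1^2)^t$. Dubuc's theorem, applied to $f_0^2$ and $f_1^2$, gives the equality condition.

\subsection{Second variations on the line}

In the rest of this section $p>0$. In this subsection and the next, $c$, $C$ and the constants implied in $O(\cdot)$ are positive and absolute.

Call $F=e^{-\Phi}$ on $\R\times\Rn$ \emph{regular} if $\Phi$ is $C^2$ and its Hessian lies between two positive multiples of the identity. Write $F_t=F(t,\cdot)$. Call $F$ \emph{normalized} if $J(F_0)=1$ and $\frac d{dt}J(F_t)|_{t=0}=0$. Put
\[
G=-\frac{d^2}{dt^2}\Big|_{t=0}\log J(F_t)\ge0 .
\]

We need three standard facts about a log-concave random variable $X$ with mean $0$ and variance $1$. Its density is at most $1$, and each of its moments is bounded by an absolute constant \cite{LV}. It satisfies the Poincar\'e inequality $\operatorname{Var}h(X)\le12\,\E h'(X)^2$ \cite{Bob}.

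\begin{lemma}\label{L-tails}
Let $X$ be as above, and let $r<s$ be such that $\{X\le r\}$ and $\{X>s\}$ have positive probability. Let $m_-,v_-$ and $m_+,v_+$ be the mean and variance of $X$ conditioned on these two events, respectively. Then
\[
(1+m_-m_+)^2+v_-m_+^2+v_+m_-^2\ge c .
\]
\end{lemma}

\begin{proof}
Put $a=-m_-\ge0$ and $b=m_+\ge0$. By symmetry assume $b\ge a$. Suppose that the sum is at most $\delta^2$, where $\delta\le1/100$. Then $|ab-1|\le\delta$, so $b\ge1/2$ and $v_-\le4\delta^2$. A density bounded by $1/\pi_0$ has variance at least $\pi_0^2/12$. Hence $\Pr(X\le r)\le7\delta$.

In particular $r$ lies below the median $x_*$ of $X$, so
\[
a\ge-\E[X\mid X\le x_*]=\E|X-x_*|\ge1/4,
\]
the last step because the density is at most $1$. It follows that $b\le8$, $v_+\le16\delta^2$ and $\Pr(X>s)\le14\delta$. Since $-a\le r$ and $s\le b$, we have $X\in[-a,b]$ outside an event of probability at most $21\delta$.

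By the Cauchy--Schwarz inequality, this event contributes at least $-C\sqrt\delta$ to $\E(X+a)(b-X)$. Off the event the integrand is nonnegative, and with probability at least $1/2-21\delta$ both factors are at least $1/4$. Thus
\[
\delta\ge ab-1=\E(X+a)(b-X)\ge\tfrac1{16}\big(\tfrac12-21\delta\big)-C\sqrt\delta ,
\]
which is impossible when $\delta$ is below an absolute constant.
\end{proof}

\begin{lemma}\label{L-1d}
Let $F$ be regular and normalized on $\R\times\R$, and let $F_0$ have mean $0$ and variance $1$. Put
\[
M_p(t)=\iint|x-y|^pF_t(x)F_t(y)\,dx\,dy,\qquad B=\tfrac12M_2'(0),\qquad Q=-\tfrac12M_2''(0).
\]
\begin{itemize}
\item[\rm(i)] $M_p''(0)\le0$ for $0<p\le2$. In particular, $Q\ge0$.
\item[\rm(ii)] $Q+B^2\ge cG$.
\item[\rm(iii)] $|B|\le C\sqrt G$, and for $p=2+\eps$ with $0\le\eps\le c$,
\[
|M_p(0)-2|\le C\eps,\qquad|M_p'(0)-2B|\le C\eps\sqrt G,\qquad-M_p''(0)\ge Q-C\eps G .
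\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$, $-u$ and $q$ be the values of $\Phi$, $\partial_t\Phi$ and $\partial_t^2\Phi$ at $t=0$. Let $X,Y$ be independent with density $F_0=e^{-\varphi}$. Then $\E u(X)=0$. Put
\[
k(z)=|z|^p,\qquad P_p(x)=\E\,k(x-Y),\qquad U=u(X)+u(Y).
\]
We also allow $p=0$, for which $k\equiv1$ and $-M_0''(0)=2G$. Writing $k$ for $k(X-Y)$ inside expectations, we have
\begin{equation}\label{second}
M_p'(0)=\E[kU],\qquad-M_p''(0)=2\,\E[P_p(X)q(X)]-\E[kU^2].
\end{equation}
All functions below have at most polynomial growth and $F_0$ has Gaussian tails, which justifies the uses of Fubini's theorem and integration by parts.

\emph{Proof of} (i). Let $\xi=u'/\varphi''$ and $R=q-\varphi''\xi^2$. Convexity of $\Phi$ gives $R\ge0$. As in Hoeffding's covariance identity, put
\[
N_r=\one_{\{X>r\}}+\one_{\{Y>r\}}-2\,\Pr(X>r),\qquad\mathcal K(r,s)=\E[kN_rN_s].
\]
Since $u(X)$ and $\varphi'(X)$ have mean zero,
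\[
U=\int N_r\,\xi(r)\varphi''(r)\,dr,\qquad\varphi'(X)+\varphi'(Y)=\int N_s\,\varphi''(s)\,ds .
\]
The kernel $k(x-y)$ is unchanged when $x$ and $y$ are translated together. Integration by parts along this translation gives
\[
\int\mathcal K(r,s)\varphi''(s)\,ds=\E\big[kN_r(\varphi'(X)+\varphi'(Y))\big]=2F_0(r)P_p(r).
\]
Inserting these identities in \eqref{second} and using the symmetry of $\mathcal K$, we find
\begin{equation}\label{ground}
-M_p''(0)=2\,\E[P_p(X)R(X)]+\iint_{r<s}\mathcal K(r,s)\big(\xi(r)-\xi(s)\big)^2\varphi''(r)\varphi''(s)\,dr\,ds .
\end{equation}

Fix $r<s$. Let $\lambda$ be the law of $X$, and let $\lambda_-$ and $\lambda_+$ be its conditional laws on $\{X\le r\}$ and $\{X>s\}$. Write $d(\lambda',\lambda'')=\iint k(x-y)\,d\lambda'(x)\,d\lambda''(y)$. Expanding $N_rN_s$ gives $\mathcal K(r,s)=\Pr(X\le r)\,\Pr(X>s)\,\Gamma_p$, where
\begin{align*}
\Gamma_p&=4d(\lambda_-,\lambda)+4d(\lambda_+,\lambda)-4d(\lambda,\lambda)-2d(\lambda_-,\lambda_+)\\
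&=d(\lambda_-,\lambda_-)+d(\lambda_+,\lambda_+)-d(\sigma,\sigma),\qquad\sigma=\lambda_-+\lambda_+-2\lambda .
\end{align*}
The signed measure $\sigma$ has total mass zero. For $0<p\le2$ the kernel $|x-y|^p$ is of negative type \cite{Sch}, that is, $d(\sigma,\sigma)\le0$ for such measures. So $\Gamma_p\ge0$, and \eqref{ground} gives (i).

\emph{Proof of} (ii). On $\{r<s\}$ consider the positive measure
\[
d\tau=\Pr(X\le r)\,\Pr(X>s)\big(\xi(r)-\xi(s)\big)^2\varphi''(r)\varphi''(s)\,dr\,ds .
\]
Let $m_\pm,v_\pm$ be as in Lemma \ref{L-tails}, and let $S_\pm=v_\pm+m_\pm^2$. We have $\Gamma_0=2$, $\Gamma_2=2(S_-+S_++2m_-m_+)$ and $P_2(x)=1+x^2$. Hence \eqref{ground} gives
\[
G=\E R(X)+\int d\tau,\qquad Q=\E[(1+X^2)R(X)]+\int(S_-+S_++2m_-m_+)\,d\tau .
\]
Let $\ell(r)=\operatorname{Cov}(X^2,\one_{\{X>r\}})$. Then $B=\E[X^2u(X)]=\int\ell\,\xi\varphi''$, while $\int\ell\,\varphi''=\E[X^2\varphi'(X)]=2\E X=0$. Also $\ell(r)=-\Pr(X\le r)(S_--1)$ and $\ell(s)=\Pr(X>s)(S_+-1)$. Therefore
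\[
B^2=-\iint_{r<s}\ell(r)\ell(s)\big(\xi(r)-\xi(s)\big)^2\varphi''(r)\varphi''(s)\,dr\,ds=\int(S_--1)(S_+-1)\,d\tau .
\]
Adding the last two formulas,
\[
Q+B^2\ge\E R(X)+\int(1+2m_-m_++S_-S_+)\,d\tau .
\]
The integrand is at least the sum in Lemma \ref{L-tails}, and (ii) follows.

\emph{Proof of} (iii). We use a Bochner-type formula. Let
\[
\chi(x)=F_0(x)^{-1}\int_x^\infty uF_0=-F_0(x)^{-1}\int_{-\infty}^xuF_0 .
\]
This function is bounded, because $u$ is Lipschitz and $\varphi$ is uniformly convex, and it satisfies $u=\varphi'\chi-\chi'$. For a function $\zeta$ put $D_\zeta=\zeta(x)\partial_x+\zeta(y)\partial_y$. Integration by parts gives $\E[HU]=\E[D_\chi H]$ for $C^1$ functions $H(x,y)$.

Let $Z=X-Y$ and $W=\chi(X)-\chi(Y)$, and suppose $p\ge2$ or $p=0$. Then $M_p'(0)=\E[k'(Z)W]$, and
\[
\E[kU^2]=\E[D_\chi^2k]+\E[kD_\chi U]=\E[k''(Z)W^2]+\E[D_{\chi\chi'}k]+2\,\E[(P_pu'\chi)(X)].
\]
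Another integration by parts, together with $u'=\varphi''\chi+\varphi'\chi'-\chi''$, gives
\[
\E[D_{\chi\chi'}k]=2\,\E\big[P_p\,(\varphi'\chi\chi'-\chi'^2-\chi\chi'')\big]=2\,\E\big[P_p\,(u'\chi-\varphi''\chi^2-\chi'^2)\big],
\]
where the functions are evaluated at $X$. So \eqref{second} becomes
\begin{equation}\label{boch}
-M_p''(0)=2\,\E[P_p(X)\Psi(X)]-\E[k''(Z)W^2],\qquad\Psi=q-2u'\chi+\varphi''\chi^2+\chi'^2 .
\end{equation}
By convexity of $\Phi$, we have $\Psi\ge\chi'^2$. Put $T=\E[(1+X^2)\Psi(X)]$. The cases $p=0$ and $p=2$ of \eqref{boch} read $G=\E\Psi(X)$ and $Q=T-\E W^2$. The Poincar\'e inequality gives
\[
\E W^2\le CG,\qquad T\le Q+CG .
\]
Let $\chi_0=\chi-\E\chi(X)$. Applying the Poincar\'e inequality to $x\chi_0(x)$, and using $(\E X\chi_0(X))^2\le\E\chi_0(X)^2$, we get $\E[X^2\chi_0(X)^2]\le CT$. Hence $\E[(1+|Z|)W^2]\le CT$.

Now let $p=2+\eps$ with $0\le\eps\le1$. Jensen's inequality gives $P_p(x)\ge(1+x^2)^{p/2}\ge1+x^2$. Also $k''(z)=p(p-1)|z|^\eps\le2+C\eps(1+|z|)$. By \eqref{boch},
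\[
-M_p''(0)\ge2Q-C\eps T\ge Q-C'\eps G
\]
for small $\eps$, because $Q\ge0$. Finally, the bounds on moments give $\E|k(Z)-Z^2|\le C\eps$ and $\E(k'(Z)-2Z)^2\le C\eps^2$. Since $B=\E[ZW]$ and $M_p'(0)-2B=\E[(k'(Z)-2Z)W]$, the remaining estimates follow from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Averaging over directions}

\begin{proposition}\label{P-reg}
There are absolute constants $\eta,c>0$ with the following property. For every regular $F$ on $\R\times\Rn$, the functions $H(t)=\log\Ia(F_t)$ and $j(t)=\log J(F_t)$ satisfy
\[
H''\le-(H'-2j')^2\quad\text{if }0<p\le2,\qquad\qquad H''\le c\,j''\quad\text{if }2<p\le2+\eta .
\]
\end{proposition}

\begin{proof}
It suffices to consider $t=0$. Both inequalities are unchanged when $F$ is multiplied by $e^{a+bt}$, so we may assume that $F$ is normalized.

For $\theta\ne o$, push each $F_t$ forward under $x\mapsto\langle x,\theta\rangle$. The resulting family on $\R\times\R$ is normalized and has the same $G$. It is regular: the lower bound for the Hessian follows from Pr\'ekopa's theorem, and the upper bound from differentiation under the integral. Denote its functions $M_p$ by
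\[
M_{p,\theta}(t)=\iint|\langle x-y,\theta\rangle|^pF_t(x)F_t(y)\,dx\,dy .
\]
From now on $\E$ is the expectation over a standard Gaussian vector $\theta$. Then $\Ia(F_t)$ is a constant multiple of $I(t):=\E M_{p,\theta}(t)$. If $p\le2$, Lemma \ref{L-1d}(i) gives $I''(0)\le0$, which is the first inequality.

Let $p=2+\eps$. Consider the quadratic forms
\[
S(\theta)=\tfrac12M_{2,\theta}(0),\qquad B(\theta)=\tfrac12M_{2,\theta}'(0),\qquad Q(\theta)=-\tfrac12M_{2,\theta}''(0)\ge0 .
\]
Here $S(\theta)$ is the variance of the marginal. After the marginal is centred and scaled to variance $1$, the numbers in Lemma \ref{L-1d} are $B(\theta)/S(\theta)$ and $Q(\theta)/S(\theta)$. By rescaling $x$ we may assume $\E S=\operatorname{tr}S=1$. Put $\bar B=\E B=\operatorname{tr}B$.

The form $B-\bar BS$ has trace zero, so it vanishes at every vector of some orthonormal basis $e_1,\dots,e_n$. Lemma \ref{L-1d}(ii) in these directions gives
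\begin{equation}\label{gap}
\E Q+\bar B^2=\sum_{i=1}^nS(e_i)\left(\frac{Q(e_i)}{S(e_i)}+\frac{B(e_i)^2}{S(e_i)^2}\right)\ge cG .
\end{equation}

The variable $S(\theta)$ is a convex combination of squares of standard Gaussians. By Jensen's inequality, $\E S^2$ and $\E S^{-1/4}$ are bounded by absolute constants. For the same reason $\E Q^2\le3(\E Q)^2$. Consequently $\E|S^{p/2}-S|\le C\eps$ and $\E\log^2S\le C$. For small $\eps$ this gives
\[
\E[S^{\eps/2}Q]\ge\E Q-\tfrac\eps2\,\E\big[|\log S|\,Q\big]\ge\tfrac12\E Q .
\]
Multiply the estimates of Lemma \ref{L-1d}(iii) by $S^{p/2}$ and take expectations. Using $|B|\le CS\sqrt G$, we obtain
\[
I(0)=2+O(\eps),\qquad I'(0)=2\bar B+O(\eps\sqrt G),\qquad-I''(0)\ge\tfrac12\E Q-C\eps G .
\]
Together with \eqref{gap}, this yields
\[
-H''(0)=-\frac{I''(0)}{I(0)}+\frac{I'(0)^2}{I(0)^2}\ge c\,(\E Q+\bar B^2)-C\eps G\ge(c'-C\eps)G .
\]
Since $G=-j''(0)$, the second inequality holds when $\eps$ is at most a small absolute constant $\eta$.
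\end{proof}

\begin{proof}[Proof of Theorem \ref{T-PL} for $n<\alpha\le n+2+\eta$]
Let $F(t,x)=f_t(x)$ for $t\in[0,1]$, and $F=0$ otherwise. This function is log-concave on $\R^{1+n}$ and bounded by some $Ae^{-b|x|}$. Let $\gamma_\delta$ be the centred Gaussian density on $\R^{1+n}$ with covariance $\delta\,\mathrm{Id}$, and put
\[
F^\delta=(F*\gamma_\delta)\,e^{-\delta(t^2+|x|^2)/2},\qquad0<\delta\le1 .
\]
The Hessian of $-\log F^\delta$ lies between $\delta$ and $\delta+1/\delta$, so $F^\delta$ is regular. Moreover $F^\delta\le A'e^{-b|x|}$, and $F^\delta(t,x)\to f_t(x)$ as $\delta\to0$ for $0<t<1$ and $x\notin\partial K_{f_t}$. So the functions $H_\delta,j_\delta$ of Proposition \ref{P-reg} converge on $(0,1)$ to
\[
H(t)=\log\Ia(f_t),\qquad j(t)=\log J(f_t).
\]
The functions $j_\delta$ are concave, and by Proposition \ref{P-reg} so are the $H_\delta$. Thus $H$ and $j$ are concave on $(0,1)$.

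If $f_1(x_1)>0$, then $f_t(x)\ge f_0\big(\frac{x-tx_1}{1-t}\big)^{1-t}f_1(x_1)^t$. Hence $\liminf_{t\to0}f_t\ge f_0$ almost everywhere, and $\liminf_{t\to0}H(t)\ge H(0)$ by Fatou's lemma. The same holds at $t=1$. So $H$ is concave on $[0,1]$, which is \eqref{PL}.

Suppose that equality holds for some $t\in(0,1)$. Then $H$ is affine on $[0,1]$. We claim that $j$ is affine on $(0,1)$. If $p>2$, then $H-cj$ is concave, so $j$ is both convex and concave. If $p\le2$, then for $0<a<b<1$,
\[
\int_a^b(H_\delta'-2j_\delta')^2\,dt\le H_\delta'(a)-H_\delta'(b)\longrightarrow0 ,
\]
because the concave functions $H_\delta$ converge to an affine function. So $H-2j$ is constant on $(0,1)$, and the claim holds in both cases.

It remains to pass to the endpoints. Let $g_t=\max(f_t,f_0)$. Dominated convergence gives $\|g_t-f_t\|_1\to0$ as $t\to0$. Since $H$ is continuous at $0$, it follows that $\Ia(g_t)\to\Ia(f_0)$. But
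\[
\Ia(g_t)-\Ia(f_0)\ge2\int(g_t-f_0)\,I_\alpha(f_0,\cdot).
\]
The potential is positive and continuous, and the $g_t$ have a common exponential bound, so $\|g_t-f_0\|_1\to0$. Thus $j$ is continuous at $0$, and likewise at $1$. Hence $j$ is affine on $[0,1]$, and Dubuc's theorem gives the equality condition.
\end{proof}

\section{Uniqueness and non-uniqueness of solutions}\label{S7}

Theorems \ref{T-var} and \ref{T-PL} give an analogue of Minkowski's first inequality.

\begin{proposition}\label{P-mink}
Assume \eqref{range}. For $f,g\in\LC$,
\[
\delta\Ia(f,g)\ge\delta\Ia(f,f)+\frac{\Ia(f)}2\log\frac{\Ia(g)}{\Ia(f)},
\]
with strict inequality unless $g$ is a multiple of a translate of $f$.
\end{proposition}

\begin{proof}
By Theorem \ref{T-var} and Lemma \ref{L-wulff}, $\delta\Ia(f,f)$ is finite. We may assume that $\delta\Ia(f,g)$ is finite too. The function $H(t)=\log\Ia((1-t)\bullet f\oplus t\bullet g)$ is concave on $[0,1]$ by Theorem \ref{T-PL}. For $0<t<1/2$,
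\[
f\oplus t\bullet g=\tfrac12\bullet(f\oplus2t\bullet f)\oplus\tfrac12\bullet\big((1-2t)\bullet f\oplus2t\bullet g\big).
\]
So \eqref{PL} gives $\log\Ia(f\oplus t\bullet g)\ge\frac12\log\Ia(f\oplus2t\bullet f)+\frac12H(2t)$. Subtract $\log\Ia(f)$, divide by $t$ and let $t\to0^+$. This gives
\[
\frac{2\big(\delta\Ia(f,g)-\delta\Ia(f,f)\big)}{\Ia(f)}\ge H'(0^+)\ge2\big(H(\tfrac12)-H(0)\big)\ge H(1)-H(0).
\]
By Theorem \ref{T-PL}, the last inequality is strict unless $g$ is a multiple of a translate of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-un}]
Assume \eqref{range}, and let $f$ and $g$ both solve \eqref{MP}. Then $\Ia(f)=\Ia(g)=\mu(\Rn)$. By \eqref{var}, $\delta\Ia(f,g)=\delta\Ia(g,g)$ and $\delta\Ia(g,f)=\delta\Ia(f,f)$. If $g$ were not a multiple of a translate of $f$, Proposition \ref{P-mink} would give both $\delta\Ia(g,g)>\delta\Ia(f,f)$ and the reverse strict inequality. So $g=cf(\cdot-x_0)$, and $c=1$ because the energies agree.

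Now let $n\ge2$ and $p>\beta_*$. By \cite[Theorem 1.6]{LWZ}, the functional $K\mapsto\Ia(\one_K)^{1/(n+\alpha)}$ is not concave on convex bodies. By homogeneity, there are convex bodies $K_0,K_1$ and $t\in(0,1)$ such that $K=(1-t)K_0+tK_1$ satisfies
\begin{equation}\label{fail}
\Ia(\one_K)<\Ia(\one_{K_0})^{1-t}\Ia(\one_{K_1})^t .
\end{equation}
(For $p\ge3$ we verify this directly below.) Let $(\mu,\mu^s)$ be the measures of $\one_K$, and let $\mathcal F$ be the corresponding functional \eqref{func}. Support functions add under Minkowski sums, so $L(\one_K)=(1-t)L(\one_{K_0})+tL(\one_{K_1})$. By \eqref{fail},
\[
\mathcal F(\one_K)>(1-t)\mathcal F(\one_{K_0})+t\mathcal F(\one_{K_1})\ge\min\mathcal F .
\]
So no translate of $\one_K$ minimizes $\mathcal F$. The minimizer in Proposition \ref{P-min} is therefore a second solution of \eqref{MP}.

Finally, we check \eqref{fail} for $p\ge3$, using boxes as in \cite{LWZ}. Let
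\[
R_t=[0,1+t]\times[0,1-t]\times[0,\eps]^{n-2},\qquad|t|<1 .
\]
As $\eps\to0$, the quantity $\frac14\eps^{4-2n}\Ia(\one_{R_t})$ tends to the even function
\[
N(t)=(1-t^2)^2\int_{[0,1]^2}(1-z_1)(1-z_2)\big((1+t)^2z_1^2+(1-t)^2z_2^2\big)^{p/2}dz .
\]
Differentiate twice, restrict by symmetry to $z_2\le z_1$, and substitute $z_2=sz_1$. This gives
\[
N''(0)/N(0)=-4+p+p(p-2)\kappa_p ,
\]
where $\kappa_p$ is the mean of the decreasing function $\big(\frac{1-s^2}{1+s^2}\big)^2$ on $[0,1]$ with respect to the weight $(1+s^2)^{p/2}\big(1-\frac{p+2}{p+4}s\big)$. For $p\ge4$ it is clear that $N''(0)>0$. For $3\le p\le4$, the ratio of this weight to $(1+s^2)^2(7-5s)$ is decreasing, so
\[
\kappa_p\ge\frac{\int_0^1(1-s^2)^2(7-5s)\,ds}{\int_0^1(1+s^2)^2(7-5s)\,ds}=\frac{87}{217}>\frac13 ,
\]
and again $N''(0)>0$. Thus $N(t_0)=N(-t_0)>N(0)$ for some small $t_0>0$. For small $\eps$, inequality \eqref{fail} then holds with $K_0=R_{-t_0}$, $K_1=R_{t_0}$ and $t=1/2$.
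\end{proof}

\end{document}
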